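# Optimal Low-Rank Approximation with Kronecker Matrix–Vector Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** In many tensor computations, a matrix can be applied only to Kronecker products of short vectors. For a complex matrix with $d=2^\ell$ columns, the available theory of Khatri–Rao sketching spends about $r\,d^{0.415}$ such products on a rank-$r$ approximation. This paper determines the true cost.

The first part gives an adaptive algorithm and a lower bound. They agree up to a factor $d^{o(1)}$ at every rank, when the products have relative precision $1/\mathrm{poly}(\ell)$. The cost is $d^{0.086}$ for bounded rank, and it grows sublinearly in $r$ until $r\approx d^{0.279}$. Above that rank, $r\,d^{o(1)}$ products suffice, so the exponential penalty for Kronecker structure disappears.

The second part determines the tradeoff between dimension and injectivity for oblivious test matrices with Kronecker columns. At subexponential rank, constant injectivity costs $r\,d^{0.279}$ columns, and the spherical Khatri–Rao matrix attains this exponent.

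## 1 Introduction

Tensor networks, Sylvester equations, and quantum Hamiltonians give rise to matrices $A\in\mathbb F^{n\times d}$ with $d=d_0^\ell$ columns, where $\mathbb F\in\{\mathbb R,\mathbb C\}$. Often the cheap operation is a *Kronecker matvec*,
$$
(\nu_1,\dots,\nu_\ell)\longmapsto A(\nu_1\otimes\cdots\otimes\nu_\ell),\qquad \nu_i\in\mathbb F^{d_0}.
$$
How many of these products does it take to find the dominant $r$-dimensional part of the range of $A$?

Camaño, Epperly, Meyer & Tropp [3] approach this question through *oblivious subspace injections* (OSIs). When $\mathbb F=\mathbb C$ and $d_0=2$, they show that $\mathcal O((4/3)^\ell r)$ random Kronecker vectors suffice. Meyer, Swartworth & Woodruff [15] identify the obstacle behind the exponential factor: a random Kronecker vector is extremely close to orthogonal to any fixed one. These works do not determine the base of the exponential or how it interacts with the rank.

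**Theory.** We determine both, for adaptive algorithms (Section 1.2) and for oblivious injections of subexponential rank (Section 1.3). One scalar moment function governs the two answers.

**Design.** The optimal algorithm starts from a Khatri–Rao test matrix. It makes one sweep over the tensor factors, and at each factor it resamples the columns using the products seen so far.

**Why it matters.** An oblivious injection pays an exponential toll for each of the $r$ directions. An adaptive method can share one search among all the directions, and for large rank the toll vanishes.

### 1.1 The access model

Kronecker matvecs are usually computed with truncation or rounding, so we include a precision parameter.

**Definition 1.1 (Kronecker oracle).** An *oracle for $A$ with precision $\eta\in[0,1)$* is a fixed measurable map $y$ that satisfies
$$
\|y(\omega)-A\omega\|_2\le\eta\,\|A\omega\|_2\quad\text{for each }\omega=\nu_1\otimes\cdots\otimes\nu_\ell .
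$$
The oracle is *exact* when $\eta=0$.

Let $\tau_r(A)$ be the squared Frobenius error of a best rank-$r$ approximation. As in the first stage of the randomized SVD, we seek a low-rank orthogonal projector $P$ with
$$
\|(I-P)A\|_{\rm F}^2\le\tau_r(A)+\varepsilon\,\|A\|_{\rm F}^2. \tag{1.1}
$$

Fix $d_0\ge2$, and let $\nu$ be uniform on the sphere of radius $\sqrt{d_0}$ in $\mathbb F^{d_0}$. Define
$$
\xi:=|\langle \mathbf e_1,\nu\rangle|^2,\qquad \varphi(s):=\mathbb E\,\xi^s,\qquad 
\mathsf N(r):=\max_{0\le s\le1}\ r^s\,\varphi(s)^{-\ell}. \tag{1.2}
$$
We call $\mathbb F=\mathbb C$, $d_0=2$ the *qubit case*. There, $\xi$ is uniform on $[0,2]$ and $\varphi(s)=2^s/(1+s)$.

### 1.2 The query complexity of low-rank approximation

Our main results show that $\mathsf N(r)$ is the cost of problem (1.1).

**Theorem 1.2 (Upper bound).** Let $1\le r\le d$ and $0<\varepsilon\le\frac12$. Suppose that the oracle has precision $\eta\le\min\{\ell^{-4},\varepsilon/600\}$. Algorithm 1 makes at most
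$$
\mathsf N(r)\cdot\exp\Big(\mathrm C\sqrt{\ell\log(\ell/\varepsilon)}+\mathrm C\log(\ell/\varepsilon)\Big) \tag{1.3}
$$
queries. With probability at least $\frac9{10}$, it returns a rank-$r$ projector that satisfies (1.1).

**Theorem 1.3 (Lower bound).** Let $1\le r\le d$ and $0<\eta<1$. Consider an adaptive randomized algorithm that always makes at most $k$ queries and returns a projector of rank at most $d$. Suppose that it achieves (1.1) with $\varepsilon=\frac12$ and probability at least $\frac23$, for every matrix and every oracle with precision $\eta$. Then
$$
k\ge \mathrm c\,\eta^2\ell^{-2}\cdot\mathsf N(r).
$$

For fixed $\varepsilon$ and any precision with $d^{-o(1)}\le\eta\le\ell^{-4}$, the complexity is therefore $\mathsf N(r)\,d^{o(1)}$. In the qubit case, calculus gives
$$
\log_d\mathsf N(d^\rho)=
\begin{cases}
(1-\rho)-\log_2\big(\mathrm e\,(1-\rho)\ln2\big), & 0\le\rho\le\rho_\star,\\
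\rho,&\rho_\star\le\rho\le1,
\end{cases}
\qquad \rho_\star:=1-\frac1{2\ln2}\approx0.279 .
$$

With exact products, the same budget yields relative error.

**Corollary 1.4 (Relative error).** Given an exact oracle and a query budget of the form (1.3), we can complete either of the following tasks with probability at least $\frac45$.

1. **Rangefinder.** Find a projector of rank $\mathcal O(r\ell)$ with $\|(I-P)A\|_{\rm F}^2\le(1+\varepsilon)\,\tau_r(A)$.
2. **Nyström approximation.** For psd $A$, find $\widehat A$ of rank $\mathcal O(r\ell)$ with $\|A-\widehat A\|_*\le(1+\varepsilon)\min_{\operatorname{rank}B\le r}\|A-B\|_*$.

The proof of Theorem 1.3 uses the inexactness of the oracle. We do not prove a matching lower bound for $\eta=0$.

### 1.3 The limits of oblivious injections

Following [3], a random matrix $\Omega\in\mathbb F^{d\times k}$ is an *$(r,\alpha)$-OSI* if it meets two conditions. First, $\mathbb E[\Omega\Omega^*]=I$. Second, each fixed orthonormal $Q\in\mathbb F^{d\times r}$ satisfies $\sigma_{\min}^2(\Omega^*Q)\ge\alpha$ with probability at least $\frac{19}{20}$.

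The *spherical Khatri–Rao matrix* has iid columns $k^{-1/2}\,\nu_1\otimes\cdots\otimes\nu_\ell$, where the factors are iid copies of $\nu$.

Let $\Xi_\ell$ be a product of $\ell$ iid copies of $\xi$. For $\gamma\ge2$, define
$$
a_\ell(\gamma):=\max\big\{\alpha>0:\ \mathbb E\min\{\Xi_\ell,\alpha\gamma\}\ge\alpha\big\}\in(0,1].
$$

**Theorem 1.5 (Optimal Kronecker injections).**

1. If $k\ge\mathrm C\gamma r$, the spherical Khatri–Rao matrix is an $(r,\frac23a_\ell(\gamma))$-OSI.
2. Let $r=d_0^j$. Any $(r,\alpha)$-OSI with $k$ Kronecker columns satisfies $\alpha\le2\,a_{\ell-j}(2k/r)$. The columns may have any joint distribution and any scaling.

To read off exponents, set $\Lambda:=\log\varphi$ and
$$
K_0(s):=s\Lambda'(s)-\Lambda(s),\qquad K_1(s):=K_0(s)-\Lambda'(s). \tag{1.4}
$$
Both functions are nonnegative on $[0,1]$, because $\Lambda$ is convex and vanishes at $0$ and $1$.

**Corollary 1.6 (Tradeoff curve).** Fix $s\in[0,1]$. If $\gamma=\mathrm e^{\ell K_0(s)+o(\ell)}\ge 2$, then $a_\ell(\gamma)=\mathrm e^{-\ell K_1(s)+o(\ell)}$. Moreover, the spherical Khatri–Rao matrix is an $(r,\frac12)$-OSI once $k\ge r\,\mathrm e^{\ell K_0(1)+\mathrm C\sqrt\ell}$.

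In the qubit case, the base $4/3$ from [3] improves to $2/\sqrt{\mathrm e}\approx1.213$. At the other end of the curve, $k=\mathcal O(r)$ columns give injectivity $(2/\mathrm e)^{\ell+o(\ell)}$. When $r=d^{o(1)}$, no Kronecker test matrix improves any point of the curve. This confirms the recommendation in [3] to use spherical factors.

| Rank $r=d^\rho$ | $\rho=0$ | $0.1$ | $0.2$ | $0.3$ | $0.5$ |
|---|---|---|---|---|---|
| Khatri–Rao OSI [3] | 0.415 | 0.515 | 0.615 | 0.715 | 0.915 |
| Khatri–Rao OSI (Cor. 1.6) | 0.279 | 0.379 | 0.479 | 0.579 | 0.779 |
| Lower bound for any Kronecker OSI | 0.279 | 0.351 | 0.423 | 0.495 | 0.639 |
| **Adaptive (Thms. 1.2 and 1.3)** | **0.086** | **0.138** | **0.208** | **0.300** | **0.500** |

**Table 1. Number of Kronecker matvecs in the qubit case.** Each entry is an exponent of $d$. The OSI rows refer to constant injectivity.

The advantage of adaptivity is not an artifact of the OSI analysis.

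**Proposition 1.7 (The standard sketch is suboptimal).** In the qubit case, there is a matrix with $\tau_1(A)\le0.01$ that has the following property. Let $\Omega$ be a spherical Khatri–Rao matrix with $k\le d^{0.149}$ columns, and let $P$ project onto $\operatorname{range}(A\Omega)$. Then $\|(I-P)A\|_{\rm F}^2\ge0.75$ with probability $1-o(1)$.

### 1.4 Related work

**Kronecker sketching.** The bound in [3] rests on fourth-moment calculations of Meyer & Avron [14]. Beretta & Musco [1] obtain two-sided embeddings with $2^{\mathcal O(\ell)}r\log^{\ell+1}r$ columns, which is nearly optimal for fixed $\ell$. The paper [15] proves exponential lower bounds for trace and spectral-norm estimation by algorithms with well-conditioned queries. We borrow its idea of planting random Kronecker vectors. Tensor-train test matrices [2, 4] avoid the exponential cost, but they need a stronger oracle.

**Techniques.** Algorithm 1 is a sequential Monte Carlo sampler with backward kernels, in the sense of Del Moral, Doucet & Jasra [6]. Its target is a continuous version of the squared-norm sampling law of Frieze, Kannan & Vempala [8]. We truncate likelihood ratios as Chatterjee & Diaconis [5] do, and we pass from additive to relative error as Deshpande & Vempala [7] do. The exponents come from our choice of backward kernel, and from measuring the first step of the sampler in a stronger norm than the others.

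Theorem 1.5 uses the small-ball method [10], applied to blocks of columns as in [13]. Truncated moments also appear in work of Yaskov [20]. Lemma 4.1 is an elementary instance of the principle that coherent states are extremal [11, 16, 18]; see [12] for the original entropy inequality.

### 1.5 Outline and notation

Section 2 analyzes the algorithm, and Section 3 proves the lower bound. Section 4 treats oblivious test matrices.

We identify a list $\omega=(\nu_1,\dots,\nu_\ell)$ with its Kronecker product, and we scale each factor to have norm $\sqrt{d_0}$. The symbol $\mu$ denotes the law of $\ell$ iid copies of $\nu$, so $\int\omega\omega^*\,\mathrm d\mu=I$. The operator $\mathsf E_i$ averages over the $i$th factor. "Rank-$r$" means rank at most $r$. The constants $\mathrm c,\mathrm C>0$ depend only on $d_0$, and their values may change.

For a self-adjoint matrix $E$, let $\|E\|_{(r)}$ be the maximum of $|\operatorname{Tr}(RE)|$ over rank-$r$ orthogonal projectors $R$. Then
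$$
\|E\|_{(r)}\le\min\big\{\|E\|_*,\ \sqrt r\,\|E\|_{\rm F}\big\}. \tag{1.5}
$$

## 2 Low-rank approximation by one adaptive sweep

This section proves Theorem 1.2 and Corollary 1.4. We may assume that $A\neq0$, since one random query detects the zero matrix almost surely.

### 2.1 The algorithm

Let $s$ attain the maximum in (1.2). Since $\Lambda'(0)<0$, there are two cases: either $\ell\Lambda'(s)=\log r$, or else $s=1$ and $\ell\Lambda'(1)\le\log r$. In both cases, (1.4) gives
$$
\mathrm e^{\ell K_0(s)}\le\mathsf N(r)\qquad\text{and}\qquad r\,\mathrm e^{\ell K_1(s)}\le\mathsf N(r). \tag{2.1}
$$

Given $\omega$ and an index $i$, query the $d_0$ vectors obtained by replacing $\nu_i$ with $\sqrt{d_0}\,\mathbf e_1,\dots,\sqrt{d_0}\,\mathbf e_{d_0}$. Collect the replies as the columns of a matrix $\widetilde B$. Using a fixed measurable rule, compute an eigendecomposition
$$
\widetilde B^*\widetilde B/\|\widetilde B\|_{\rm F}^2=\sum_m\lambda_mv_mv_m^*,
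\qquad\text{and set}\qquad
q_i(\omega):=\frac1{\varphi(s)}\sum_m\lambda_m|\langle v_m,\nu_i\rangle|^{2s}.
$$
The eigenpairs do not depend on $\nu_i$, so $\mathsf E_iq_i=1$.

> **Algorithm 1 (Adaptive Khatri–Rao rangefinder).**
> **Input:** Oracle $y$, rank $r$, number $N$ of columns.
>
> 1. Draw $\omega_1,\dots,\omega_N\sim\mu$ iid, with weights $w_j=1$.
> 2. For $i=1,\dots,\ell$, compute $Z:=\frac1N\sum_jw_j\|y(\omega_j)\|_2^2$. Then replace the population with $N$ new columns, each generated independently as follows.
>    - Select a parent $\omega=\omega_j$ with probability $w_j\|y(\omega_j)\|_2^2/(NZ)$.
>    - Form the child $\omega'$ by replacing the $i$th factor of $\omega$ with a fresh copy of $\nu$.
>    - Give the child the weight $w':=Z\,q_i(\omega)/\|y(\omega)\|_2^2$.
> 3. Form the sketch $Y$ with columns $\sqrt{w_j/N}\;y(\omega_j)$.
> 4. Return the projector $P$ onto the range of a best rank-$r$ approximation of $Y$.

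The algorithm makes at most $(d_0+1)(\ell+1)N$ queries. Each column is assembled from a finite list of independent copies of $\nu$, so it avoids any given $\mu$-null set almost surely. Thus every division is legitimate.

**Intuition.** The sweep is the time reversal of a process that starts from the density $\|A\omega\|_2^2$ and redraws each factor from $q_i$. The reversed process is about $\mathrm e^{\ell K_0}$ times more concentrated than $\mu$, *whatever its starting point*. Hence one initial population of that size serves all directions of $A$ at once. The later steps need only $\mathrm e^{\ell K_1}$ columns per direction. The parameter $s$ balances these two costs.

### 2.2 Moment bounds for one factor

Rescale so that $\|A\|_{\rm F}=1$, and define
$$
f(\omega):=\|A\omega\|_2^2,\qquad \tilde f(\omega):=\|y(\omega)\|_2^2,\qquad p_i:=f/\mathsf E_if .
$$
Then $\int f\,\mathrm d\mu=1$ and $f/2\le\tilde f\le2f$. As a function of the $i$th factor, $p_i=\nu_i^*R\,\nu_i$ for a psd matrix $R$ with trace one. In particular, $p_i\le d_0$.

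**Lemma 2.1 (One factor).** For $0<\theta\le\frac18$, the following bounds hold almost everywhere:
$$
\begin{aligned}
\mathsf E_i\big[q_i^{1+\theta}\big]&\le m_0:=\exp\big(\theta K_0(s)+\mathrm C\theta^2\big),\\
\mathsf E_i\big[q_i^{1+\theta}p_i^{-\theta}\big]&\le m_1:=\exp\big(\theta K_1(s)+\mathrm C\theta^2+\mathrm C/\ell\big).
\end{aligned}
$$

*Proof.* The variable $\xi/d_0$ has a beta distribution, and $\mathbb P\{\xi\le x\}\le\mathrm C\sqrt x$. Hence $\Lambda$ is smooth on $(-\frac12,\infty)$.

Put $\tilde p:=\sum_m\lambda_m|\langle v_m,\nu_i\rangle|^2$. The functions $x\mapsto x^{1+\theta}$ and $(x,z)\mapsto x^{1+\theta}z^{-\theta}$ are convex, and each $|\langle v_m,\nu_i\rangle|^2$ has the law of $\xi$. Jensen's inequality over $m$ yields
$$
\mathsf E_i\big[q_i^{1+\theta}\big]\le\frac{\varphi(s+s\theta)}{\varphi(s)^{1+\theta}},\qquad
\mathsf E_i\big[q_i^{1+\theta}\tilde p^{-\theta}\big]\le\frac{\varphi(s-(1-s)\theta)}{\varphi(s)^{1+\theta}}.
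$$
By a Taylor expansion of $\Lambda$ at $s$, the right-hand sides are at most $\exp(\theta K_0+\mathrm C\theta^2)$ and $\exp(\theta K_1+\mathrm C\theta^2)$, respectively.

It remains to replace $\tilde p$ with $p_i$. The matrix $\widetilde B$ has relative Frobenius error at most $\eta$, so $|\tilde p-p_i|\le\mathrm C\eta$. Therefore,
$$
p_i^{-\theta}-\tilde p^{-\theta}\le p_i^{-\theta}\min\{1,\mathrm C\eta/p_i\}\le\mathrm C\eta^{1/4}p_i^{-\theta-1/4}.
$$
The top eigenvalue of $R$ is at least $1/d_0$, so $p_i$ dominates a copy of $\xi/d_0$. Since $\theta+\frac14\le\frac38$, the last expression has mean at most $\mathrm C\eta^{1/4}\le\mathrm C/\ell$. To finish, note that $q_i\le\mathrm C$ and $K_1\ge0$. ∎

### 2.3 Moment bounds along the sweep

Introduce the operators $\mathsf S_ig:=q_i\cdot\mathsf E_ig$, which preserve integrals against $\mu$. Define psd matrix-valued functions and their traces:
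$$
H_\ell:=yy^*,\qquad H_{i-1}:=\mathsf S_iH_i,\qquad g_i:=\operatorname{Tr}H_i .
$$

**Lemma 2.2 (The whole sweep).**

1. We can write $H_0(\omega)=\int y(\zeta)y(\zeta)^*\,\kappa(\zeta,\omega)\,\mathrm d\mu(\zeta)$. For almost every $\zeta$, the function $\kappa(\zeta,\cdot)$ is a probability density with $\int\kappa(\zeta,\cdot)^{1+\theta}\,\mathrm d\mu\le m_0^\ell$.
2. For each $i$, we have $J_i:=\int g_i^{1+\theta}f^{-\theta}\,\mathrm d\mu\le4m_1^{\ell-i}$.

*Proof.* Unrolling the recursion gives the representation in the first claim, with
$$
\kappa(\zeta,\omega)=\prod_{i=1}^\ell q_i(\zeta_1,\dots,\zeta_{i-1},\nu_i,\dots,\nu_\ell).
$$
Integrate over $\nu_1$, then $\nu_2$, and so on. At each stage, the variable $\nu_i$ appears in only one remaining factor, namely $q_i$. The identity $\mathsf E_iq_i=1$ and Lemma 2.1 give the first claim.

For the second claim, observe that $J_\ell\le4$ because $g_\ell=\tilde f\le2f$. Using $f=p_i\,\mathsf E_if$, we obtain
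$$
J_{i-1}=\int q_i^{1+\theta}p_i^{-\theta}\,(\mathsf E_ig_i)^{1+\theta}(\mathsf E_if)^{-\theta}\,\mathrm d\mu
\le m_1\int(\mathsf E_ig_i)^{1+\theta}(\mathsf E_if)^{-\theta}\,\mathrm d\mu\le m_1J_i .
$$
The last step is Jensen's inequality for $(x,z)\mapsto x^{1+\theta}z^{-\theta}$. ∎

### 2.4 Proof of Theorem 1.2

The following estimate is the core of the argument.

**Proposition 2.3 (Accuracy of the sketch).** Under the hypotheses of Theorem 1.2, there is a choice of $N$, bounded by (1.3), for which
$$
\mathbb E\,\|YY^*-AA^*\|_{(r)}\le\frac{\varepsilon}{100}\,\|A\|_{\rm F}^2 .
$$

*Proof.* Let $\mathcal F_i$ be the history of the algorithm through step $i$. For the population at that time, write $\langle g\rangle_i:=\frac1N\sum_jw_j\,g(\omega_j)$.

**A martingale.** Averaging over the parent and the fresh factor gives
$$
\mathbb E\big[\langle g\rangle_i\,\big|\,\mathcal F_{i-1}\big]
=\sum_j\frac{w_j\tilde f(\omega_j)}{NZ}\cdot\frac{Z\,q_i(\omega_j)}{\tilde f(\omega_j)}\cdot(\mathsf E_ig)(\omega_j)
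=\langle\mathsf S_ig\rangle_{i-1}.
$$
This identity has two consequences. First, $\mathbb E\langle g\rangle_i=\int g\,\mathrm d\mu$ for every $g\ge0$. Second, the matrices $M_i:=\langle H_i\rangle_i$ form a martingale that ends at $M_\ell=YY^*$.

The mean of the martingale is $\widetilde M:=\int yy^*\,\mathrm d\mu$. By Definition 1.1,
$$
\|\widetilde M-AA^*\|_*\le3\eta\le\varepsilon/200. \tag{2.2}
$$

**The initial population.** We control this step in the nuclear norm, which avoids any dependence on $r$. By Lemma 2.2(1),
$$
\|M_0-\widetilde M\|_*\le\int\tilde f(\zeta)\,\Big|\frac1N\sum_j\kappa(\zeta,\omega_j)-1\Big|\,\mathrm d\mu(\zeta).
$$
Split each summand according to whether it exceeds a level $L_0$. The small part has second moment at most $L_0$. The large part has mean at most $L_0^{-\theta}m_0^\ell$. Since $\int\tilde f\,\mathrm d\mu\le2$,
$$
\mathbb E\,\|M_0-\widetilde M\|_*\le2\sqrt{L_0/N}+4L_0^{-\theta}m_0^\ell. \tag{2.3}
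$$

**The resampling steps.** Fix $i\ge1$. For a parent $\omega$ and its child $\omega'$, set
$$
U:=q_i(\omega)\,g_i(\omega')/\tilde f(\omega).
$$
Conditional on $\mathcal F_{i-1}$, the matrix $M_i$ is an average of $N$ iid copies of the psd matrix $w'H_i(\omega')$, whose trace is $ZU$. Split each copy according to whether $U$ exceeds a level $L_1$. In (1.5), use the Frobenius norm for the small part and the nuclear norm for the large part. Thus,
$$
\mathbb E\big[\|M_i-M_{i-1}\|_{(r)}\,\big|\,\mathcal F_{i-1}\big]
\le Z\sqrt{\frac{rL_1}N\,\mathbb E[U\,|\,\mathcal F_{i-1}]}+2ZL_1^{-\theta}\,\mathbb E[U^{1+\theta}\,|\,\mathcal F_{i-1}].
$$

Next, we remove the conditioning. The selection rule and the unbiasedness of $\langle\cdot\rangle_{i-1}$ imply that each function $\Phi\ge0$ satisfies
$$
\mathbb E\big[Z\,\Phi(\omega,\omega')\big]=\iint\tilde f(\omega)\,\Phi(\omega,\omega').
$$
The double integral runs over $\omega\sim\mu$ and the fresh factor of $\omega'$. In particular, $\mathbb EZ=\mathbb E[ZU]=\int\tilde f\,\mathrm d\mu\le2$.

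The parent and the child share the value of $\mathsf E_if$, so
$$
\tilde f(\omega)\ge\tfrac12\,p_i(\omega)\,\mathsf E_if\ge\frac{p_i(\omega)f(\omega')}{2d_0}.
$$
Lemmas 2.1 and 2.2(2) now yield
$$
\mathbb E[ZU^{1+\theta}]=\iint q_i(\omega)^{1+\theta}g_i(\omega')^{1+\theta}\tilde f(\omega)^{-\theta}\le2d_0\,m_1J_i\le8d_0\,m_1^\ell .
$$
Applying Cauchy–Schwarz to the square-root term, we reach
$$
\mathbb E\,\|M_i-M_{i-1}\|_{(r)}\le2\sqrt{rL_1/N}+16d_0\,L_1^{-\theta}m_1^\ell. \tag{2.4}
$$

**The parameters.** Let $t:=\log(\mathrm C_1\ell/\varepsilon)$, where $\mathrm C_1$ is a large constant. With the constant $\mathrm C$ from Lemma 2.1, choose
$$
\theta:=\min\Big\{\tfrac18,\sqrt{t/\ell}\Big\},\qquad
L_0:=\mathsf N(r)\,\mathrm e^{\mathrm C\theta\ell+t/\theta},\qquad L_1:=L_0/r,\qquad N:=\lceil L_0\mathrm e^{2t}\rceil .
$$
By (2.1), every term on the right of (2.3) and (2.4) is $\mathcal O(\mathrm e^{-t})$. The $\ell+1$ bounds total at most $\varepsilon/200$ when $\mathrm C_1$ is large. Adding (2.2) gives the stated accuracy. Finally, $\theta\ell+t/\theta\le2\sqrt{\ell t}+8t$, so $N$ is bounded by (1.3). ∎

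*Proof of Theorem 1.2.* The output $P$ maximizes $\operatorname{Tr}(PYY^*)$ over rank-$r$ projectors. Comparing it with an optimal projector for $A$ gives
$$
\|(I-P)A\|_{\rm F}^2\le\tau_r(A)+2\,\|YY^*-AA^*\|_{(r)}. \tag{2.5}
$$
Apply Proposition 2.3 and Markov's inequality. The factor $(d_0+1)(\ell+1)$ in the query count is absorbed by (1.3). ∎

### 2.5 From additive error to relative error

We need a rough initial approximation, which an OSI provides.

**Imported Theorem 2.4 (Randomized SVD with an OSI [3, Thm. 1.3 and Sec. 2.2]).** Let $\Omega$ be an $(r,\alpha)$-OSI, and let $P$ project onto $\operatorname{range}(A\Omega)$. With probability at least $\frac9{10}$, we have $\|(I-P)A\|_{\rm F}^2\le(\mathrm C/\alpha)\,\tau_r(A)$.

*Proof of Corollary 1.4.* Abbreviate $\tau:=\tau_r(A)$. Take $\gamma=2$ in Theorem 1.5 and Corollary 1.6, whose proofs are independent of this section. With Imported Theorem 2.4, they show that $\mathcal O(r)$ queries give a projector $P_0$ with squared error $R_0\le\mathrm e^{\mathrm C\ell}\tau$. Condition on this event, which has probability at least $\frac9{10}$.

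In round $j$, run Algorithm 1 on the residual $B_j:=(I-P_j)A$, whose oracle we can simulate exactly. Add the resulting projector to $P_j$ to obtain $P_{j+1}$.

Write $R_j:=\|B_j\|_{\rm F}^2$. Since $\tau_r(B_j)\le\tau$, Proposition 2.3 and (2.5) give
$$
\mathbb E(R_{j+1}-\tau)_+\le\frac\varepsilon{50}\,\mathbb ER_j\le\frac\varepsilon{50}\big(\tau+\mathbb E(R_j-\tau)_+\big).
$$
After $\mathcal O(\ell)$ rounds, $\mathbb E(R_j-\tau)_+\le3\varepsilon\tau/50$. Markov's inequality proves the first claim.

For the second claim, apply this procedure to $A^{1/2}$. The procedure needs only the inner products $\omega^*A\omega'$ between replies, and the oracle for $A$ supplies these. The output projects onto $\operatorname{range}(A^{1/2}\Psi)$, where the columns of $\Psi$ are known combinations of the queries.

We can therefore form $\widehat A:=A\Psi(\Psi^*A\Psi)^\dagger\Psi^*A$. This matrix equals $A^{1/2}PA^{1/2}$, which gives the standard identity $\|A-\widehat A\|_*=\|(I-P)A^{1/2}\|_{\rm F}^2$; see [9, Lem. 1]. Last, $\tau_r(A^{1/2})$ is the optimal rank-$r$ error for $A$ in the nuclear norm. ∎

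## 3 The lower bound

This section proves Theorem 1.3. We plant $r$ random Kronecker vectors in the matrix, and the oracle omits each one until a query has a large overlap with it. Let $s$ attain the maximum in (1.2). For a large constant $\mathrm C_2$, set
$$
L:=\mathrm C_2\ell^2,\qquad T:=\frac{\eta^2r}{500L},\qquad k_\star:=T^s\varphi(s)^{-\ell}\ge\frac{\eta^2\,\mathsf N(r)}{500L}.
$$
Since $\min\{x,1\}\le x^s$, we have
$$
\mathbb P\{\Xi_\ell>T\}\le\mathbb E\min\{\Xi_\ell/T,1\}\le1/k_\star. \tag{3.1}
$$

### 3.1 A dimension count

First, we show that $k>r/100$. Suppose otherwise. Take $A=r^{-1/2}\,[\,V\ \ 0\,]$ with an exact oracle, where $V$ is a uniformly random orthonormal matrix of size $101d\times r$.

The replies reveal $V$ on a subspace of dimension at most $k$. On the orthogonal complement, $V$ remains a uniformly random isometry into the complement of the replies. Therefore,
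$$
\mathbb E\|PA\|_{\rm F}^2\le\frac kr+\frac d{101d-k}\le0.02.
$$
Success requires $\|PA\|_{\rm F}^2\ge\frac12$, so it has probability at most $0.04$. This is a contradiction.

The dimension count proves the theorem when $k_\star\le r$. It also covers the case $\eta<1/d$, because $\varphi(s)\ge d_0^{s-1}$ implies $\mathsf N(r)\le d$. From now on, assume that $k_\star>r$ and $\eta\ge1/d$.

### 3.2 The hard instance

Let $u_1,\dots,u_r$ be iid unit vectors with $\sqrt d\,u_i\sim\mu$. Take $r$ disjoint blocks of $b:=10^4rd$ coordinates. Independently, let $a_i$ be a uniformly random standard basis vector from the $i$th block. Write $X_i(\omega):=|\langle u_i,\omega\rangle|^2$, and define
$$
A:=\begin{bmatrix}r^{-1/2}\sum_ia_iu_i^*\\[2pt] I/(10\sqrt d)\end{bmatrix},\qquad
y(\omega):=\begin{bmatrix}r^{-1/2}\sum_{i:\,X_i(\omega)>T}a_i\langle u_i,\omega\rangle\\[2pt] \omega/(10\sqrt d)\end{bmatrix}.
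$$
Then $\|A\|_{\rm F}^2=1.01$ and $\tau_r(A)\le0.01$.

**Lemma 3.1 (The oracle is legitimate).** With probability at least $0.99$, the map $y$ has precision $\eta$.

*Proof.* Set $G(\omega):=\sum_i\min\{X_i(\omega)/T,1\}$. For fixed $\omega$, the variables $X_i(\omega)$ are iid copies of $\Xi_\ell$. Hence $G(\omega)$ is a sum of independent $[0,1]$-valued variables, and (3.1) gives $\mathbb EG(\omega)\le r/k_\star\le1$. Chernoff's inequality yields $\mathbb P\{G(\omega)>4L\}\le\mathrm e^{-2L}$.

If we move each factor of $\omega$ by a relative distance $\delta$, each $X_i$ changes by at most $2d\ell\delta$. Choose $\delta:=T/(2d\ell r)$, so that $G$ changes by at most one. Because $\eta\ge1/d$, a product of $\delta$-nets has at most $\exp(\mathrm C\ell(\ell+\log L))\le\mathrm e^L$ points.

With probability at least $1-\mathrm e^{-L}$, it follows that $G\le5L$ everywhere. On this event,
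$$
\|y(\omega)-A\omega\|_2^2\le\frac{T\,G(\omega)}r\le\frac{\eta^2}{100}\le\eta^2\|A\omega\|_2^2. \qquad\blacksquare
$$

### 3.3 Proof of Theorem 1.3

Suppose that $k\le10^{-4}k_\star$. For each $i$, consider an auxiliary run of the algorithm, with the same internal randomness, in which the oracle always omits the $i$th term. The queries and the output $P_i$ of this run are independent of $(a_i,u_i)$.

Let $J$ be the set of indices $i$ whose auxiliary run makes a query with $X_i>T$. By (3.1),
$$
\mathbb E|J|\le rk/k_\star\le10^{-4}r.
$$
When $i\notin J$, the auxiliary run coincides with the real run, so $P=P_i$. Independence also gives $\mathbb E\|P_ia_i\|_2^2\le d/b$.

Let $A_1$ be the top block of $A$, padded with zeros, so that $\|A_1\|_{\rm F}=1$. Separating the indices in $J$ from the others, we find that
$$
\mathbb E\|PA_1\|_{\rm F}\le\mathbb E\sqrt{|J|/r}+r^{-1/2}\sum_i\mathbb E\|P_ia_i\|_2\le0.01+\sqrt{rd/b}=0.02.
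$$
Hence $\|PA_1\|_{\rm F}\le0.2$ with probability at least $0.9$. In that case,
$$
\|(I-P)A\|_{\rm F}^2\ge\big(\sqrt{0.96}-0.1\big)^2>0.75>\tau_r(A)+\tfrac12\|A\|_{\rm F}^2 .
$$
By Lemma 3.1, the algorithm fails on a legitimate oracle with probability at least $0.89$. This contradicts the hypothesis, so $k>10^{-4}k_\star$. ∎

## 4 Oblivious test matrices

This section proves Theorem 1.5, Corollary 1.6, and Proposition 1.7.

### 4.1 Kronecker vectors are the worst case

**Lemma 4.1 (Concave comparison).** Let $\omega\sim\mu$. For each unit vector $u\in\mathbb F^d$ and each concave function $g$ on $[0,\infty)$,
$$
\mathbb E\,g\big(|\langle\omega,u\rangle|^2\big)\ge\mathbb E\,g(\Xi_\ell).
$$

*Proof.* We use induction on $\ell$; the case $\ell=0$ is trivial. Contract the first factor to obtain $u':=(\nu_1^*\otimes I)u$. Conditional on $\nu_1$, the induction hypothesis bounds the expectation below by $h(\|u'\|_2^2)$, where $h(x):=\mathbb E\,g(x\,\Xi_{\ell-1})$ is concave.

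The quantity $\|u'\|_2^2$ is a psd quadratic form in $\nu_1$ with trace one. It is therefore a convex combination of variables that each have the law of $\xi$. By concavity, $\mathbb E\,h(\|u'\|_2^2)\ge\mathbb E\,h(\xi)=\mathbb E\,g(\Xi_\ell)$. ∎

### 4.2 Proof of Theorem 1.5

To pass from one vector to a subspace, we use two standard facts.

**Imported Theorem 4.2 (VC theory).**

1. For a class of Boolean functions with VC dimension $v$ and a sample of $m$ iid points, the expected largest deviation between an empirical mean and its expectation is at most $\mathrm C\sqrt{v/m}$ [19, Thm. 8.3.15].
2. Any $m\ge v$ real quadratic polynomials in $v$ variables realize at most $(\mathrm Cm/v)^v$ sign patterns [17].

*Proof of Theorem 1.5(1).* Abbreviate $a:=a_\ell(\gamma)$, and fix an orthonormal $Q\in\mathbb F^{d\times r}$. Divide the columns into $m=\lfloor k/b\rfloor$ blocks of size $b:=\lceil1000\gamma\rceil$, discarding the remainder. For each block, let $W$ be the average of the matrices $Q^*\omega\omega^*Q$ over its unscaled columns $\omega\sim\mu$.

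Fix a unit vector $u\in\mathbb F^r$. By Lemma 4.1, the variable $\min\{|\langle\omega,Qu\rangle|^2,a\gamma\}$ has mean $\bar a\ge a$. Its variance is at most $a\gamma\bar a\le\gamma\bar a^2$. Chebyshev's inequality gives
$$
\mathbb P\{u^*Wu\ge0.9a\}\ge0.9.
$$

The expression $u^*Wu-0.9a$ is a quadratic polynomial in at most $2r$ real variables. By Imported Theorem 4.2(2), the functions $W\mapsto\mathbb 1\{u^*Wu\ge0.9a\}$ form a class with VC dimension $\mathcal O(r)$.

Since $m\ge\mathrm Cr$, part (1) and Markov's inequality apply. With probability at least $\frac{19}{20}$, every unit vector $u$ satisfies $u^*Wu\ge0.9a$ in at least $0.8m$ blocks. On this event,
$$
\sigma_{\min}^2(\Omega^*Q)\ge0.72\,a\cdot\frac{mb}k\ge\frac23\,a. \qquad\blacksquare
$$

*Proof of Theorem 1.5(2).* Write the columns of $\Omega$ as $\sqrt{w_i}\;x_i\otimes z_i$. Here, $x_i\in\mathbb F^r$ is a unit vector, and $z_i$ is a Kronecker product of $\ell-j$ factors of norm $\sqrt{d_0}$. Isotropy gives $\mathbb E\sum_iw_i=r$.

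Independently of $\Omega$, draw a Kronecker product $u$ of $\ell-j$ independent uniform unit vectors, and set $Q:=I_r\otimes u$. Then
$$
Q^*\Omega\Omega^*Q=\sum_iw_iX_i\,x_ix_i^*,\qquad X_i:=|\langle u,z_i\rangle|^2 .
$$
Conditional on $\Omega$, each $X_i$ has the law of $\Xi_{\ell-j}$.

With probability at least $\frac{19}{20}$, the displayed matrix dominates $\alpha I$. On this event, let $J:=\{i:w_iX_i>\alpha\}$. Take the trace over the orthogonal complement of $\{x_i:i\in J\}$, which has dimension at least $r-|J|$. We obtain
$$
\sum_i\min\{w_iX_i,\alpha\}\ge\alpha r.
$$
The function $w\mapsto\mathbb E\min\{w\,\Xi_{\ell-j},\alpha\}$ is concave. Taking expectations and using Jensen's inequality,
$$
\tfrac{19}{20}\,\alpha r\le k\,\mathbb E\min\{(r/k)\,\Xi_{\ell-j},\alpha\}=r\,\mathbb E\min\{\Xi_{\ell-j},\alpha k/r\}.
$$
It follows that $\alpha/2\le a_{\ell-j}(2k/r)$. ∎

### 4.3 Proof of Corollary 1.6

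Define the decreasing function $h(x):=\mathbb E\min\{\Xi_\ell\,\mathrm e^{-\ell x},1\}$. Then $a_\ell(\gamma)=\mathrm e^{\ell x_\ell}/\gamma$, where $h(x_\ell)=1/\gamma$. For $t\in[0,1]$,
$$
\mathrm e^{-\ell K_0(t)-o(\ell)}\le\mathbb P\{\Xi_\ell\ge\mathrm e^{\ell\Lambda'(t)}\}\le h(\Lambda'(t))\le\mathrm e^{-\ell K_0(t)}.
$$
The first inequality is Cramér's theorem, and the last uses $\min\{x,1\}\le x^t$.

The functions $K_0$ and $\Lambda'$ are continuous and strictly increasing on $[0,1]$. Hence $x_\ell\to\Lambda'(s)$ when $0<s<1$. At $s=0$, the missing lower bound on $x_\ell$ follows from the law of large numbers and $\gamma\ge2$. At $s=1$, the missing upper bound follows from $a_\ell\le1$. This proves the first claim.

For the second claim, use $\mathbb E\min\{\Xi_\ell,x\}\ge\mathbb E[\Xi_\ell\mathbb 1\{\Xi_\ell\le x\}]$. Under the law with density $\Xi_\ell$, the variable $\log\Xi_\ell$ is an iid sum with mean $\ell K_0(1)$ and variance $\mathcal O(\ell)$. Chebyshev's inequality gives $a_\ell(\gamma)\ge\frac34$ for $\gamma=\mathrm e^{\ell K_0(1)+\mathrm C\sqrt\ell}$. Now apply Theorem 1.5(1). ∎

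### 4.4 Proof of Proposition 1.7

Let $u:=\mathbf e_1^{\otimes\ell}$ and $D:=\operatorname{diag}(\frac34,\frac14)^{\otimes\ell}$. Take
$$
A:=\begin{bmatrix}u^*\\ D^{1/2}/10\end{bmatrix},
$$
so that $\tau_1(A)\le0.01$. Let $a$ be the first standard basis vector of the output space.

Let $z_1,\dots,z_k$ be the normalized columns of $D^{1/2}\Omega$, and let $\Pi$ project onto their span. Since $u^*=(4/3)^{\ell/2}u^*D^{1/2}$,
$$
\|Pa\|_2^2\le100\max_{x\neq0}\frac{|u^*\Omega x|^2}{\|D^{1/2}\Omega x\|_2^2}=100\,(4/3)^\ell\,\|\Pi u\|_2^2 .
$$
Direct integration gives $\mathbb E[z_iz_i^*]=\operatorname{diag}(m,1-m)^{\otimes\ell}$, where
$$
m=\mathbb E\,\frac{3\xi}{2(1+\xi)}=\tfrac34(2-\ln3).
$$
The expected squared Frobenius distance from the Gram matrix of the $z_i$ to the identity is at most $k^2(m^2+(1-m)^2)^\ell\le k^2\,(0.563)^\ell=o(1)$. Thus $\|\Pi u\|_2^2\le2\sum_i|\langle z_i,u\rangle|^2$ with probability $1-o(1)$.

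The last sum has mean $km^\ell$, and $k\,(4m/3)^\ell\to0$ because $2-\ln3<2^{-0.149}$. Therefore $\|Pa\|_2\to0$ in probability. The bound $\|(I-P)A\|_{\rm F}\ge\|(I-P)a\|_2-0.1$ completes the proof. ∎

## 5 Conclusion

At inverse-polynomial precision, the moment function $\varphi$ determines the Kronecker query complexity of low-rank approximation at every rank. One adaptive sweep over a Khatri–Rao matrix attains this complexity, and it is exponentially cheaper than any Kronecker OSI with constant injectivity when $r\le d^{1-\Omega(1)}$.

Two questions remain. The first is whether an exact oracle permits a smaller exponent. The second is whether the subexponential factor in (1.3) can be reduced enough to make Algorithm 1 competitive at moderate tensor order. We have not tested the algorithm numerically.
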